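\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hm}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Painlev\'e's theorem for positive harmonic functions]{Failure of
Painlev\'e's theorem for positive harmonic functions without flux in dimensions
three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the plane, a positive harmonic function without flux on the complement of a
compact set of zero length is constant. We prove that the analogous statement
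fails in $\R^{n}$ for every $n\geq3$, even for self-similar Cantor sets. For
these sets, dimension less than $n-1$ suffices to remove the singularities of
bounded functions, while the critical dimension for positive functions is exactly
$n-2$. We also construct positive examples of arbitrarily slow growth near a
Cantor set of zero $(n-1)$-dimensional measure. As an application, we obtain
$n$-varifolds which are stationary under gradient variations away from a Cantor
set of dimension close to $n-2$ and have infinite mass near that set.
\end{abstract}
\maketitle

\section{Introduction}

The size of the sets across which solutions of an elliptic equation extend depends
on the bound imposed on the solutions and on the conservation laws they satisfy.
For bounded harmonic functions on $\R^{n}$ the removable compact sets are the
polar sets, and the critical Hausdorff dimension is $n-2$ (cf. \cite{AG}). For
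bounded holomorphic functions of one variable, Painlev\'e's theorem removes every
compact set of zero length (cf. \cite{AB}, \cite{G}). The gain of one dimension
comes from a conservation law: the real part of a holomorphic function has zero
flux through every closed curve.

This condition makes sense in all dimensions. Let $E\subset\R^{n}$ be compact. A
harmonic function $m$ on $\R^{n}\setminus E$ has \emph{no flux} if
\begin{equation}
\int_{\partial\Omega}\partial_{\nu}m\,d\Hm^{n-1}=0\label{flux}
\end{equation}
for every smooth bounded open set $\Omega$ with $\partial\Omega\cap E=\emptyset$.
Such functions form the class $K$ in the classification theory of Riemann surfaces
\cite{SN}, and Hedberg \cite{He} studied their removable sets in $\R^{n}$ under an
$L^{p}$ bound on the gradient. In the plane, a M\"obius transformation shows that
Painlev\'e's theorem needs only a one-sided bound on $m$. No such transformation
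is available for $n\geq3$, and the question is whether positivity can still
replace boundedness. To our knowledge it has not been answered before.

We show that it cannot, and that the whole gain of one dimension is lost. By a
\emph{self-similar Cantor set} we mean a nonempty compact set which is the
disjoint union of finitely many, and at least two, of its images under contracting
similarities, and which is not a point.

\begin{theorem}
\label{main} Let $n\geq3$ and $0<\varepsilon<1$. There is a self-similar Cantor
set $E\subset\R^{n}$ of Hausdorff dimension less than $n-2+\varepsilon$ and a
positive harmonic function $m$ without flux on $\R^{n}\setminus E$ such that
\begin{equation}
m(x)=1+\frac{p\cdot x}{|x|^{n}}+O(|x|^{-n})\quad\text{as }x\to\infty,\qquad
p\neq0.\label{dipole}
\end{equation}
On the other hand, every bounded harmonic function without flux on
$\R^{n}\setminus E$ is constant.
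\end{theorem}

The number $n-2$ cannot be lowered, by Proposition \ref{polar}. A second result,
Theorem \ref{slow}, concerns growth rather than dimension. It says that on a
suitable Cantor set of zero $\Hm^{n-1}$ measure, again removable for bounded
functions, a nonconstant positive solution can blow up as slowly as we please.

One source of interest in one-sided bounds is the extension problem for minimal
varieties, where the mass is positive but has no a priori upper bound. Closed sets
of zero $\Hm^{n-1}$ measure are removable for minimal graphs over $\R^{n}$, by De
Giorgi--Stampacchia \cite{DS} in the compact case, and for complex varieties of
real dimension $n$, by Shiffman \cite{Sh}. Harvey--Lawson \cite{HL} proved
extension theorems for general stationary varieties across smaller sets. The basic
tools for stationary varieties, namely the monotonicity formula and the maximum
principle for plurisubharmonic functions in the sense of \cite{HL2}, use only
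variations by gradient vector fields. Let us call an $n$-varifold $V$ in
$\R^{n+1}\setminus E$ \emph{gradient stationary} if
\begin{equation}
\int\operatorname{div}_{S}D\varphi\;dV(x,S)=0\label{gs}
\end{equation}
for every $\varphi\in C_{c}^{\infty}(\R^{n+1})$ whose gradient vanishes near $E$.

\begin{corollary}
\label{var} Let $n\geq3$ and $0<\varepsilon<1$. There are Cantor sets
$E,E^{\prime}\subset\R^{n+1}$ and rectifiable $n$-varifolds $V,V^{\prime}$ of
multiplicity at least one, gradient stationary in $\R^{n+1}\setminus E$ and
$\R^{n+1}\setminus E^{\prime}$ respectively, such that
\begin{enumerate}
\item[(i)] $\dim E<n-2+\varepsilon$, and $V$ has infinite mass in every
neighborhood of $E$;
\item[(ii)] $\Hm^{n-1}(E^{\prime})=0$ and $V^{\prime}$ has finite mass in bounded
sets, but \eqref{gs} fails for $V^{\prime}$ for some
$\varphi\in C_{c}^{\infty}(\R^{n+1})$.
\end{enumerate}
\end{corollary}

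These varifolds are not stationary under all variations. We therefore do not
decide whether $\Hm^{n-1}$-null sets are removable for stationary varifolds. The
corollary shows that for $n\geq3$ gradient variations alone cannot prove
removability for any dimension above $n-2$, even for Cantor sets.

A comparison with the plane explains the hypotheses and the role of the dimension:

\begin{enumerate}
\item Let $n=2$ and $\Hm^{1}(E)=0$. If $m>0$ has no flux, then it has a
single-valued conjugate $m^{\ast}$, and $1/(1+m+im^{\ast})$ is a bounded
holomorphic function on $\mathbb{C}\setminus E$. By the theorems of Painlev\'e and
Liouville, $m$ is constant.

\item For $n\geq3$, a set of zero $\Hm^{n-1}$ measure can be a continuum of
positive capacity. Then \eqref{flux} is only one condition. It holds for the
difference of the Newtonian potentials of any two probability measures on $E$, and
these potentials can be chosen bounded. So the question has content only for sets
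which are sufficiently disconnected for the bounded theorem to hold. Definition
\ref{sep} gives such a class, and the sets in Theorems \ref{main} and \ref{slow}
belong to it.

\item The set in Theorem \ref{main} is built from cubical grids of lines which
pass through each other without touching, in the manner of the links of Antoine's
necklace \cite{An}. Two such grids in the plane always cross.

\item The set in Theorem \ref{slow} is built from well separated balls. The
construction needs a function $f\geq0$, with Newtonian potential $U$, such that
the least eigenvalue of $\int f\,DU\otimes DU$ is less than a third of its trace.
In the plane this matrix is always scalar, since
$\int fU_{z}^{2}=\frac{4}{3}\int\partial_{\bar{z}}(U_{z}^{3})=0$.
\end{enumerate}

\vspace{0.2cm}

The rest of the paper is arranged as follows.

\vspace{0.2cm}

Section 2 fixes notation and records the two removability statements against which
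our examples are measured. Both are proved by standard arguments.

Section 3 contains the main estimate. We construct the Cantor set of Theorem
\ref{main} and show that a subharmonic function which is locally constant near it
satisfies a propagation of smallness inequality. The proof is an induction on
scales. The losses in crossing the gaps of the set are repaid by the screening
effect of many small obstacles, which is familiar from Rauch--Taylor \cite{RT} and
Cioranescu--Murat \cite{CM}.

Section 4 is independent of section 3. There we replace a smooth distribution of
dipoles by small copies of a given function, and iterate this operation to prove
Theorem \ref{slow}. The strategy of finding a small gain which is impossible in
the plane, and repeating it at all scales, is due to Wolff \cite{W}.

In section 5 we deduce Theorem \ref{main} from the estimate of section 3 by a
Hahn--Banach argument of the kind used to produce Jensen measures (cf. \cite{Ed}).
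We then prove Corollary \ref{var}.

\section{Harmonic functions without flux}

From now on $n\geq3$. We write $B_{r}$ for the open ball of radius $r$ about the
origin, $Q_{r}=[-r,r]^{n}$, and $|\cdot|_{\infty}$ for the maximum norm. With
$\sigma=\Hm^{n-1}(\partial B_{1})$, put
\[
\Gamma(x)=-\frac{|x|^{2-n}}{(n-2)\sigma},\qquad K(x)=D\Gamma(x)=\frac{x}{\sigma|x|^{n}},
\]
so that $\Delta\Gamma=\delta_{0}$. For a compact set $E$, let $\mathcal{D}(E)$ be
the space of all $\varphi\in C^{\infty}(\R^{n})$ whose gradient vanishes in a
neighborhood of $E$. We use \eqref{flux} in the following form.

\begin{definition}
A harmonic function $m$ on $\R^{n}\setminus E$ has \emph{no flux} if
\begin{equation}
\int_{\R^{n}\setminus E}m\,\Delta\varphi\,dx=0\quad\text{for all compactly supported }\varphi\in\mathcal{D}(E).\label{weak}
\end{equation}
\end{definition}

This agrees with \eqref{flux}. Indeed, such a $\varphi$ takes finitely many values
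near $E$. Up to an element of $C_{c}^{\infty}(\R^{n}\setminus E)$, it is therefore
a linear combination of cutoff functions equal to $1$ near an open and closed
subset of $E$ and to $0$ near the rest of $E$. By Green's formula, the integral
\eqref{weak} for such a cutoff is the flux of $m$ around that subset.

\begin{definition}
\label{sep} A compact set $E\subset\R^{n}$ is a \emph{separated null set} if there
is a constant $A$ with the following property. For every $\varepsilon>0$ there are
a finite partition of $E$ into compact sets $E_{i}$ and numbers $r_{i}>0$ such
that the open $r_{i}$-neighborhoods of the $E_{i}$ are pairwise disjoint and
\[
\diam E_{i}\leq Ar_{i},\qquad\sum_{i}r_{i}^{n-1}<\varepsilon.
\]
\end{definition}

The next statement is the analogue of Painlev\'e's theorem for these sets. Its
proof is the cutoff argument of Harvey--Polking \cite{HP}.

\begin{proposition}
\label{bounded} If $E$ is a separated null set, then every bounded harmonic
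function without flux on $\R^{n}\setminus E$ is constant.
\end{proposition}

\begin{proof}
Let $m$ be such a function and let $\varphi\in C_{c}^{\infty}(\R^{n})$. Take a
partition as in Definition \ref{sep} with $\varepsilon<1$, and points
$x_{i}\in E_{i}$. Choose smooth functions $\chi_{i}$, equal to $1$ near $E_{i}$
and supported in its $r_{i}$-neighborhood, with
$|D^{j}\chi_{i}|\leq Cr_{i}^{-j}$ for $j\leq2$. Then
\[
\tilde{\varphi}=\varphi-\sum_{i}\chi_{i}\,(\varphi-\varphi(x_{i}))
\]
belongs to $\mathcal{D}(E)$. The Laplacian of the $i$th summand is bounded by
$C/r_{i}$ and supported in a set of volume at most $Cr_{i}^{n}$, where $C$ depends
on $n,A,\varphi$. Since $E$ has Lebesgue measure zero,
\[
\Big|\int m\,\Delta\varphi\Big|=\Big|\int m\,\Delta(\varphi-\tilde{\varphi})\Big|\leq C\varepsilon\sup|m|.
\]
Letting $\varepsilon\to0$, we find that $m$ is weakly harmonic on $\R^{n}$. Weyl's
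lemma and Liouville's theorem finish the proof.
\end{proof}

\begin{proposition}
\label{polar} If $E$ is compact and $\Hm^{n-2}(E)<\infty$, then every positive
harmonic function without flux on $\R^{n}\setminus E$ is constant.
\end{proposition}

\begin{proof}
We use two classical facts \cite[Chapter 5]{AG}: a compact set of finite
$\Hm^{n-2}$ measure is polar, and a positive superharmonic function on the
complement of a closed polar set extends to a superharmonic function on $\R^{n}$.
Hence $-\Delta m=\nu$ for a measure $\nu\geq0$ on $E$. Taking $\varphi=1$ near $E$
in \eqref{weak} gives $\nu(E)=0$. So $m$ is a nonnegative entire harmonic
function, and is constant.
\end{proof}

\section{Estimates for subharmonic functions locally constant near a Cantor set}

\subsection{Interlocking grids}

Fix $s\in(n-2,n-1)$ and put $b=(n-s)/(s-1)>0$. For a large integer $H$, define
\[
h=\frac{1}{H},\qquad\lambda=\frac{h}{\lceil H^{b}\rceil}.
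\]
Thus $1/h$ and $h/\lambda$ are integers which tend to infinity with $H$. All
statements in this section hold for $H$ sufficiently large, depending only on $n$
and $s$.

Let $G$ be the set of points of $\R^{n}$ having at least $n-1$ coordinates in
$h\Z$. This is the grid of lines parallel to the axes through the lattice
$h\Z^{n}$. For $r\in\{1,2,3,4\}$ let
\[
I_{r}=\{k\in\Z^{n}:\lambda k\in G\cap Q_{r}\},\qquad N=\#I_{4}.
\]
Call two points of $\Z^{n}$ adjacent if their distance is $1$. Any two points of
$I_{r}$ can be joined in $I_{r}$ by a chain of adjacent points with at most $N$
steps. The number $N$ is comparable to $h^{1-n}\lambda^{-1}$, and the choice of
$b$ gives
\begin{equation}
N=\lambda^{-s+o(1)}\quad\text{as }H\to\infty.\label{count}
\end{equation}

Number the residue classes of $\Z^{n}$ modulo $11\Z^{n}$ by
$0,1,\dots,11^{n}-1$, and let $c(k)$ be the number of the class of $k$. With
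$\tau=11^{-n}h$ and $\mathbf{1}=(1,\dots,1)$, define
\[
S_{k}(x)=\lambda\big(x+k+c(k)\tau\mathbf{1}\big),\qquad k\in I_{4}.
\]
Note that $0\leq c(k)\tau<h$, so
\begin{equation}
S_{k}(Q_{5})\subset\lambda k+Q_{6\lambda}\subset Q_{r+1}\quad\text{for }k\in I_{r}.\label{incl}
\end{equation}
We call the sets $S_{k_{1}}\circ\dots\circ S_{k_{j}}(Q_{5})$ the \emph{cubes of
generation $j$}. Let $E\subset Q_{5}$ be the nonempty compact set with
$E=\bigcup_{k}S_{k}(E)$; see \cite{Hu}. Neighboring cubes of the same generation
overlap, but the corresponding pieces of $E$ do not meet.

\begin{lemma}
\label{cantor} The sets $S_{k}(E)$, $k\in I_{4}$, are pairwise disjoint. The set
$E$ is a self-similar Cantor set of dimension $s+o(1)$, and it is a separated null
set.
\end{lemma}

\begin{proof}
Suppose that $S_{k}(x)=S_{k^{\prime}}(x^{\prime})$ with $x,x^{\prime}\in E$ and
$k\neq k^{\prime}$. Then
\[
x-x^{\prime}=k^{\prime}-k+(c(k^{\prime})-c(k))\tau\mathbf{1}.
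\]
Since $|x-x^{\prime}|_{\infty}\leq10$ and $h<1$, we have
$|k-k^{\prime}|_{\infty}\leq10$, and so $c(k)\neq c(k^{\prime})$. As
$\Z\subset h\Z$, every coordinate of $x-x^{\prime}$ has distance at least $\tau$
from $h\Z$.

By \eqref{incl}, each of $x,x^{\prime}$ has at least $n-1$ coordinates within
$6\lambda$ of $h\Z$. Because $n\geq3$, there is an index for which this holds for
both points. That coordinate of $x-x^{\prime}$ is within $12\lambda$ of $h\Z$.
This is a contradiction, since $12\lambda<\tau$ for large $H$.

It follows that $E$ is a Cantor set of dimension $\log N/\log(1/\lambda)$
\cite{Hu}, which is $s+o(1)$ by \eqref{count}. Let $\rho>0$ be the least distance
between two of the sets $S_{k}(E)$. The $N^{j}$ sets
$S_{k_{1}}\circ\dots\circ S_{k_{j}}(E)$ have diameter $\lambda^{j}\diam E$ and
mutual distances at least $\rho\lambda^{j-1}$. Since $N\lambda^{n-1}<1$, they
satisfy Definition \ref{sep} with $r_{i}=\rho\lambda^{j-1}/2$ and $j$ large.
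\end{proof}

\subsection{Screening}

Put $W_{r}=\bigcup_{k\in I_{r}}S_{k}(Q_{1})$. This is a thin neighborhood of
$G\cap Q_{r}$. The following estimate is where we use $s>n-2$.

\begin{lemma}
\label{screen} Let $r\in\{2,4\}$. Suppose that $g\geq0$ is Lipschitz on $Q_{5}$,
subharmonic in its interior, and zero on $W_{r}$. Then
\[
\max_{Q_{r-1}}g\leq N^{-2}\max_{Q_{r}}g.
\]
\end{lemma}

\begin{proof}
We first show that every Lipschitz function $v$ on $\R^{n}$ which is supported in
$Q_{r}$ and vanishes on $W_{r}$ satisfies
\begin{equation}
\int v^{2}\leq\ell^{2}\int|Dv|^{2},\qquad\ell^{2}=C(n)\,h^{n-1}\lambda^{3-n}\log\frac{1}{\lambda}.\label{poincare}
\end{equation}
Fix $x_{n}\in[-r,r]$. The function $v(\cdot,x_{n})$ on $\R^{n-1}$ vanishes on the
ball of radius $\lambda/4$ about each $z\in h\Z^{n-1}$. If $|z|_{\infty}>r$, this
follows from the support condition. If $|z|_{\infty}\leq r$, choose $k\in I_{r}$
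with $\lambda k=(z,t)$ and $|t-x_{n}|\leq\lambda/2$; then the ball lies in the
slice of $S_{k}(Q_{1})$.

Consider the cube of side $h$ in $\R^{n-1}$ centered at $z$, and a ray from $z$ to
its boundary, of length $L\leq\sqrt{n}\,h$. By the Cauchy--Schwarz inequality, at
each point of the ray
\[
v^{2}\leq\int_{\lambda/4}^{L}t^{2-n}\,dt\int_{0}^{L}|\partial_{t}v|^{2}\,t^{n-2}\,dt.
\]
The first factor is at most $C\lambda^{3-n}\log(1/\lambda)$. We integrate in polar
coordinates, sum over $z$ and integrate in $x_{n}$ to obtain \eqref{poincare}.
Since $h^{n-1}$ is comparable to $1/(N\lambda)$, \eqref{count} gives
\begin{equation}
\ell^{2}=\lambda^{s-n+2+o(1)}.\label{ell}
\end{equation}

Let $\zeta$ be a Lipschitz function supported in $Q_{r}$. As $g$ is nonnegative
and subharmonic,
\[
\int|D(\zeta g)|^{2}=\int Dg\cdot D(\zeta^{2}g)+\int g^{2}|D\zeta|^{2}\leq\int g^{2}|D\zeta|^{2}.
\]
Fix an integer $J>4s/(s-n+2)$. Applying \eqref{poincare} to $v=\zeta g$ with a
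suitable cutoff $\zeta$, we get
\[
\int_{Q_{t}}g^{2}\leq(2J\ell)^{2}\int_{Q_{t+1/(2J)}}g^{2}\quad\text{whenever }0<t\leq r-\frac{1}{2J}.
\]
We use this $J$ times, starting at $t=r-1/2$. The mean value inequality on balls
of radius $1/2$ then yields
\[
\max_{Q_{r-1}}g\leq C(n)(2J\ell)^{J}\max_{Q_{r}}g.
\]
By \eqref{count}, \eqref{ell} and the choice of $J$, the coefficient is at most
$N^{-2}$ for large $H$.
\end{proof}

\subsection{Propagation of smallness}

A general subharmonic function can vanish on an open set and be large nearby. We
show that this cannot happen if it is locally constant near $E$. Put
\[
d(x)=\dist(x,E)^{n},\qquad q=N^{-3},\qquad C_{0}=13(10\sqrt{n})^{n}.
\]

\begin{proposition}
\label{prop} Let $a\geq0$. Suppose that $\psi\geq0$ is Lipschitz on $Q_{5}$ and
satisfies $\Delta\psi\geq-a\,d$ in the sense of distributions in the interior.
Suppose also that, for some $j\geq0$, $\psi$ is constant on each cube of
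generation $j$. Then for every $y\in Q_{3/4}$
\begin{equation}
\max_{Q_{1}}\psi\leq\max_{y+Q_{1/4}}\psi+q\max_{Q_{5}}\psi+4C_{0}a.\label{three}
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on $j$. If $j=0$, then $\psi$ is constant and \eqref{three}
is clear. Let $j\geq1$ and assume the statement for $j-1$.

The hypotheses are preserved when $\psi$ is replaced by $(\psi-c)_{+}$ for a
constant $c$, because the maximum of two solutions of $\Delta\psi\geq-a\,d$ is
again a solution. So we may assume that $\psi=0$ on $y+Q_{1/4}$. Write
$M_{r}=\max_{Q_{r}}\psi$, and let $r\in\{2,4\}$.

Since $S_{k}(E)\subset E$, we have $d\circ S_{k}\leq\lambda^{n}d$. Hence
$\psi\circ S_{k}$ satisfies the hypotheses with $j-1$ in place of $j$ and
$\lambda^{n+2}a$ in place of $a$. Let $k,k^{\prime}\in I_{r}$ be adjacent, and put
\[
y^{\prime}=\frac{S_{k}(0)-S_{k^{\prime}}(0)}{2\lambda}.
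\]
Then $|y^{\prime}|_{\infty}\leq(1+h)/2\leq3/4$ and
\[
S_{k^{\prime}}(y^{\prime}+Q_{1/4})=S_{k}(-y^{\prime}+Q_{1/4})\subset S_{k}(Q_{1}).
\]
The induction hypothesis for $\psi\circ S_{k^{\prime}}$, together with
\eqref{incl}, gives
\[
\max_{S_{k^{\prime}}(Q_{1})}\psi\leq\max_{S_{k}(Q_{1})}\psi+qM_{r+1}+4C_{0}\lambda^{n+2}a.
\]
If $\lambda k$ is a point of $h\Z^{n}$ nearest to $y$, then $k\in I_{1}$ and
$S_{k}(Q_{1})\subset y+Q_{1/4}$, so $\psi$ vanishes on this cube. We follow chains
in $I_{r}$ starting from this $k$. Since $N\lambda^{n+2}\leq1/4$, we obtain
\[
\psi\leq\beta:=N^{-2}M_{r+1}+C_{0}a\quad\text{on }W_{r}.
\]

On $Q_{5}$ we have $d\leq(10\sqrt{n})^{n}$. The polynomial
\[
P(x)=a\,(10\sqrt{n})^{n}\,\frac{|x|^{2}-25n}{2n}
\]
therefore satisfies $\Delta P\geq a\,d$ and $-C_{0}a\leq P\leq0$ on $Q_{5}$. Thus
$g=(\psi+P-\beta)_{+}$ is subharmonic, vanishes on $W_{r}$, and is at most $\psi$.
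By Lemma \ref{screen},
\[
M_{r-1}\leq\beta+C_{0}a+N^{-2}M_{r}\leq2N^{-2}M_{r+1}+2C_{0}a.
\]
We combine the cases $r=2$ and $r=4$. As $N\geq4$,
\[
M_{1}\leq4N^{-4}M_{5}+2(1+2N^{-2})C_{0}a\leq qM_{5}+4C_{0}a,
\]
which completes the induction.
\end{proof}

\section{Superposition of dipoles and solutions of slow growth}

\subsection{Discretization of a smooth dipole density}

Fix a unit vector $e$ and a number $0<\kappa\leq\sigma/4$, and let
$u_{0}=\kappa\,e\cdot K$. We call a function $u$ \emph{admissible} if its domain
contains $\{|x|\geq1\}$ and
\begin{equation}
|u(x)-u_{0}(x)|\leq\tfrac{1}{4}|x|^{-n}\quad\text{for }|x|\geq1.\label{adm}
\end{equation}
In particular $|u|\leq1/2$ there.

Let $F\in C_{c}^{\infty}(B_{1/4};\R^{n})$, and suppose that the function
\[
M(x)=1+(K\ast F)(x)=1+\int K(x-y)\cdot F(y)\,dy
\]
has positive infimum. Fix $0<\eta<\inf M$. For $\delta>0$ and
$z\in\delta\Z^{n}$, let $p_{z}$ be the integral of $F$ over the cube
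$z+[-\delta/2,\delta/2)^{n}$. We write $z(x)$ for the center of the cube
containing $x$. For $z$ in the finite set $Z=\{z:p_{z}\neq0\}$, define
\[
t_{z}=M(z)-\eta,\qquad r_{z}=\Big(\frac{|p_{z}|}{\kappa\,t_{z}}\Big)^{\frac{1}{n-1}},\qquad\Phi_{z}(x)=z+r_{z}O_{z}x,
\]
where $O_{z}$ is an orthogonal matrix with $O_{z}e=p_{z}/|p_{z}|$. These choices
give
\begin{equation}
t_{z}\,u_{0}(\Phi_{z}^{-1}x)=p_{z}\cdot K(x-z).\label{copy}
\end{equation}
We define a linear operator $T$ by
\[
Tu=\sum_{z\in Z}t_{z}\,u\circ\Phi_{z}^{-1}.
\]

\begin{lemma}
\label{disc} As $\delta\to0$, we have $\max_{z}r_{z}=O(\delta^{n/(n-1)})$ and
\begin{equation}
\sum_{z\in Z}r_{z}^{n-1}\longrightarrow\frac{1}{\kappa}\int\frac{|F|}{M-\eta}.\label{content}
\end{equation}
For small $\delta$ the balls $\Phi_{z}(B_{3})$ are disjoint and contained in
$B_{1/2}$. If $u$ is admissible, then, with $z=z(x)$,
\begin{equation}
1+Tu(x)=
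\begin{cases}
t_{z}\big(1+u(\Phi_{z}^{-1}x)\big)+\eta+R(x) & \text{if }z\in Z,\\
M(z)+R(x) & \text{if }z\notin Z,
\end{cases}
\label{local}
\end{equation}
wherever $Tu$ is defined. Here $R\to0$ as $\delta\to0$, uniformly in $x$ and in
$u$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $n,\kappa,F,\eta$. The assertions before
\eqref{local} follow from $|p_{z}|\leq C\delta^{n}$ and the convergence of Riemann
sums. Formula \eqref{local} holds with
\[
R(x)=1-M(z(x))+\sum_{z\in Z,\,z\neq z(x)}t_{z}\,u(\Phi_{z}^{-1}x).
\]
For $z\neq z(x)$ we have
$|x-z|_{\infty}\geq\frac{1}{2}|z-z(x)|_{\infty}\geq\delta/2$. At most
$C\delta^{-n}$ cubes meet the support of $F$. Summing over their centers
$z\neq z(x)$, we get
\begin{equation}
\sum|x-z|^{-n}\leq C\delta^{-n}\log(1/\delta).\label{lattice}
\end{equation}
For small $\delta$, every term in $R$ has $|\Phi_{z}^{-1}x|\geq1$. By \eqref{adm},
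\eqref{copy} and \eqref{lattice}, replacing these terms by $p_{z}\cdot K(x-z)$
changes $R$ by at most
\[
C\max_{z}r_{z}^{n}\;\delta^{-n}\log(1/\delta)\leq C\delta^{\frac{n}{n-1}}\log(1/\delta).
\]

It remains to compare $\sum_{z\neq z(x)}p_{z}\cdot K(x-z)$ with $(K\ast F)(x)$.
The cubes with $|x-z|\leq2\sqrt{n}\,\delta$ contribute $O(\delta)$ to both. For
$y$ in any other cube, $|K(x-y)-K(x-z)|\leq C\delta|x-z|^{-n}$. So by
\eqref{lattice} the difference is $O(\delta\log(1/\delta))$. Finally,
$M(x)-M(z(x))=O(\delta)$ because $M$ is Lipschitz.
\end{proof}

\subsection{A gain in dimensions three and higher}

If $\int F=\kappa e$, then $Tu_{0}$ has the same dipole moment as $u_{0}$. The
next result allows the limit in \eqref{content} to be less than $1$ at the same
time.

\begin{proposition}
\label{gain} There are fields $F\in C_{c}^{\infty}(B_{1/4};\R^{n})$, with
$\int|F|$ arbitrarily small, such that $M=1+K\ast F$ takes values in $[1/2,3/2]$
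and
\[
\int\frac{|F|}{M}<\Big|\int F\Big|.
\]
\end{proposition}

\begin{proof}
For a nonzero smooth function $f\geq0$ of compact support, put $U=\Gamma\ast f$
and
\[
A=\int f\,DU\otimes DU.
\]
This matrix is positive semidefinite, and $\tr A>0$ because $\Delta U=f$. Let
$e_{0}$ be a unit eigenvector for its least eigenvalue. We claim that $f$ can be
chosen so that
\begin{equation}
\tr A>3\,e_{0}\cdot Ae_{0}.\label{aniso}
\end{equation}
For $n\geq4$ every $f$ works. For $n=3$ it suffices that $A$ is not a multiple of
the identity. Take a radial function $f_{0}\geq0$ in $C_{c}^{\infty}(B_{1})$ with
integral $1$ and potential $U_{0}$, and let $f(x)=f_{0}(x)+f_{0}(x-\xi)$ with
$|\xi|$ large. On $B_{1}$,
\[
DU(x)=DU_{0}(x)-K(\xi)+D^{2}\Gamma(\xi)x+O(|\xi|^{-4}).
\]
By radial symmetry,
\[
\int f_{0}\,DU_{0}=0,\qquad\int f_{0}\,DU_{0}\otimes DU_{0}=c_{1}I,\qquad\int f_{0}\,DU_{0}\otimes x=c_{2}I
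\]
with $c_{2}>0$. The symmetry $x\mapsto\xi-x$ shows that the two bumps contribute
equally to $A$. Since $|K(\xi)|^{2}=O(|\xi|^{-4})$, we obtain
\[
A=2c_{1}I+4c_{2}D^{2}\Gamma(\xi)+O(|\xi|^{-4}).
\]
The matrix $D^{2}\Gamma(\xi)$ is trace free and its norm is a positive multiple of
$|\xi|^{-3}$. This proves the claim. Condition \eqref{aniso} is invariant under
dilations, so we may assume that $f$ is supported in $B_{1/4}$.

Write $DU=\alpha e_{0}+Y$ with $Y\perp e_{0}$, and for small $t>0$ set
\[
F=tf\,(e_{0}-tY).
\]
Then
\[
|F|=tf\big(1+\tfrac{1}{2}t^{2}|Y|^{2}+O(t^{4})\big),\qquad M=1+t\alpha-t^{2}K\ast(fY).
\]
Because $K$ is odd,
\[
\int f\alpha=0,\qquad\int f\,\big(K\ast(fY)\big)=-\int f\,Y\cdot DU=-\int f|Y|^{2}.
\]
Expanding $1/M$ to second order, we find
\begin{align*}
\int\frac{|F|}{M}&=t\int f+t^{3}\int f\Big(\alpha^{2}-\frac{1}{2}|Y|^{2}\Big)+O(t^{4})\\
&=t\int f-\frac{t^{3}}{2}\big(\tr A-3\,e_{0}\cdot Ae_{0}\big)+O(t^{4}).
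\end{align*}
On the other hand $|\int F|\geq e_{0}\cdot\int F=t\int f$. The proposition follows
from \eqref{aniso} for small $t$.
\end{proof}

\subsection{Solutions of slow growth}

\begin{theorem}
\label{slow} Let $n\geq3$, and let $\omega:(0,\infty)\to[1,\infty)$ satisfy
$\omega(t)\to\infty$ as $t\to0$. There is a Cantor set $E\subset\R^{n}$ which is a
separated null set, and a nonconstant harmonic function $m$ without flux on
$\R^{n}\setminus E$, such that
\[
0<\inf m\leq m(x)\leq\omega(\dist(x,E))\quad\text{for all }x\notin E.
\]
Moreover, $m$ is integrable on bounded sets.
\end{theorem}

\begin{proof}
\textit{\textbf{Step 1.} The operator $T$ preserves admissibility.}

\vspace{.15cm}

Take $F$ from Proposition \ref{gain} and define $\kappa$ and $e$ by
$\int F=\kappa e$. We may assume that $\kappa$ is smaller than any given
dimensional constant. Note that $\int|F|\leq3\kappa/2$. Choose $\eta\leq1/4$ so
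small that the limit in \eqref{content} is less than some $\theta<1$. By Lemma
\ref{disc}, for all sufficiently small $\delta$ the set $Z$ has at least two
points, the balls $\Phi_{z}(B_{3})\subset B_{1/2}$ are disjoint, and
\begin{equation}
\sum r_{z}^{n-1}\leq\theta,\qquad\sum r_{z}^{n}\leq\frac{1}{3},\qquad0<t_{z}\leq\frac{3}{2},\qquad|R|\leq\frac{\eta}{2}.\label{choices}
\end{equation}
Let $u$ be admissible and $|x|\geq1$. Since $\sum p_{z}=\kappa e$, \eqref{adm} and
\eqref{copy} give
\begin{align*}
|Tu(x)-u_{0}(x)|&\leq\sum_{z}|p_{z}|\,|K(x-z)-K(x)|+\frac{1}{4}\sum_{z}\frac{t_{z}r_{z}^{n}}{|x-z|^{n}}\\
&\leq C(n)\big(\kappa+\max_{z}r_{z}\big)|x|^{-n}.
\end{align*}
Hence, with $\kappa$ small, there is $\delta_{0}>0$ such that for all
$\delta\leq\delta_{0}$ the above properties hold and $Tu$ is admissible whenever
$u$ is.

\vspace{0.2cm}

\textit{\textbf{Step 2.} The limit set and the limit function.}

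\vspace{.15cm}

Let $\delta_{1},\delta_{2},\dots$ be any sequence in $(0,\delta_{0}]$, with
corresponding sets $Z_{j}$ and operators $T_{j}$. For a word
$w=(z_{1},\dots,z_{k})\in Z_{1}\times\dots\times Z_{k}$, let
$\Phi_{w}=\Phi_{z_{1}}\circ\dots\circ\Phi_{z_{k}}$, where the $j$th map is formed
with mesh $\delta_{j}$. Let $r_{w}$ and $t_{w}$ be the products of the
corresponding radii and weights. Put
\[
E_{k}=\bigcup_{|w|=k}\Phi_{w}(\overline{B_{1}}),\qquad E=\bigcap_{k\geq0}E_{k}.
\]
The sets $E_{k}$ decrease, the balls $\Phi_{w}(B_{3})$ with $|w|=k$ are disjoint,
and $\sum_{|w|=k}r_{w}^{n-1}\leq\theta^{k}$. So $E$ is a Cantor set and a
separated null set.

By Step 1, the functions
\[
u_{k}=T_{1}\cdots T_{k}u_{0}=\sum_{|w|=k}t_{w}\,u_{0}\circ\Phi_{w}^{-1}
\]
are admissible. Applying \eqref{adm} to $T_{k+1}u_{0}$ and using \eqref{choices},
we have for $x\notin E_{k}$
\[
|u_{k+1}(x)-u_{k}(x)|\leq\sum_{|w|=k}\frac{t_{w}r_{w}^{n}}{|x-\Phi_{w}(0)|^{n}}\leq\frac{2^{-k}}{\dist(x,E_{k})^{n}}.
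\]
Thus $u_{k}$ converges locally uniformly on $\R^{n}\setminus E$ to a harmonic
function $u$. It is admissible, and hence nonconstant.

Each $u_{k}$ is a finite sum of dipoles $p_{w}\cdot K(x-\Phi_{w}(0))$. So for
compactly supported $\varphi\in\mathcal{D}(E)$,
\[
\int(1+u_{k})\Delta\varphi=-\sum_{|w|=k}p_{w}\cdot D\varphi(\Phi_{w}(0)),
\]
and this is zero for large $k$. The support of $\Delta\varphi$ is a compact subset
of $\R^{n}\setminus E$, so we may pass to the limit. Therefore $1+u$ has no flux.

\vspace{0.2cm}

\textit{\textbf{Step 3.} Lower and upper bounds.}

\vspace{.15cm}

We claim that for every sequence $(\delta_{i})$ as above and all $k\geq j\geq0$,
\begin{equation}
\frac{\eta}{2}\leq1+u_{k}\leq2^{j+1}\quad\text{on }\R^{n}\setminus E_{j}.\label{bounds}
\end{equation}
For $j=0$ this follows from admissibility. Let $j\geq1$ and $x\notin E_{j}$. Write
$u_{k}=T_{1}v$ with $v=T_{2}\cdots T_{k}u_{0}$, and let $z=z(x)$ for the mesh
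$\delta_{1}$. If $z\notin Z_{1}$, then \eqref{local} gives
$3/8\leq1+u_{k}(x)\leq2$. If $z\in Z_{1}$, then $\Phi_{z}^{-1}x$ lies outside the
set of index $j-1$ formed from the sequence $\delta_{2},\delta_{3},\dots$. By
induction, $0<1+v(\Phi_{z}^{-1}x)\leq2^{j}$. Now \eqref{local} and \eqref{choices}
give
\[
\frac{\eta}{2}\leq1+u_{k}(x)\leq\frac{3}{2}\,2^{j}+\frac{3}{2}\,\eta\leq2^{j+1}.
\]
This proves \eqref{bounds}.

Put $m=(1+u)/4$. Then $m\geq\eta/8$ everywhere, $m\leq1$ outside $E_{1}$, and
$m\leq2^{j}$ on $E_{j}\setminus E_{j+1}$. The volume of $E_{j}$ is at most
$C3^{-j}$, so $m$ is integrable on bounded sets. For $j\geq1$, every point of
$E_{j}$ is within $2\max_{z\in Z_{j}}r_{z}$ of $E$. We choose $\delta_{j}$ so
small that $\omega(t)\geq2^{j}$ for all $t$ up to this distance. Then
$m(x)\leq\omega(\dist(x,E))$ for all $x\notin E$.
\end{proof}

\section{Positive solutions near the critical dimension}

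\begin{proof}[Proof of Theorem \ref{main}]
Take $s=n-2+\varepsilon/2$ and let $E$ be the set of section 3, with $H$ large. By
Lemma \ref{cantor}, it is a self-similar Cantor set of dimension less than
$n-2+\varepsilon$ and a separated null set. The statement about bounded functions
follows from Proposition \ref{bounded}.

Let $Q^{\prime}=\frac{3}{4}e_{1}+Q_{1/4}$, where $e_{1}$ is the first coordinate
vector, and let $\mu$ be normalized Lebesgue measure on $Q_{1}$. For
$\varphi\in\mathcal{D}(E)$, put $L\varphi=-\Delta\varphi/d$ off $E$ and
$L\varphi=0$ on $E$. This function vanishes near $E$, so it is continuous. For
large $j$, the cubes of generation $j$ lie in the set where $D\varphi=0$. Hence
Proposition \ref{prop} applies with
\[
\psi=\big(\varphi-\max_{Q^{\prime}}\varphi\big)_{+},\qquad a=\max_{Q_{5}}\,(L\varphi)_{+}.
\]
It gives
\begin{equation}
\int\varphi\,d\mu\leq(1-q)\max_{Q^{\prime}}\varphi+q\max_{Q_{5}}\varphi+4C_{0}\max_{Q_{5}}\,(L\varphi)_{+}.\label{dual}
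\end{equation}

On $X=C(Q^{\prime})\times C(Q_{5})\times C(Q_{5})$, consider the sublinear
functional
\[
\mathcal{P}(f_{1},f_{2},f_{3})=(1-q)\max f_{1}+q\max f_{2}+4C_{0}\max\,(f_{3})_{+}.
\]
The triples $(\varphi,\varphi,L\varphi)$ with $\varphi\in\mathcal{D}(E)$ form a
subspace of $X$. By \eqref{dual}, the linear functional $\int\varphi\,d\mu$ on
this subspace is dominated by $\mathcal{P}$. The Hahn--Banach theorem extends it
to a linear functional on $X$ dominated by $\mathcal{P}$. Testing with nonpositive
functions shows that the three components of the extension are positive. Testing
with constants shows that the first two have mass $1-q$ and $q$. By the Riesz
representation theorem, there are finite nonnegative measures $\nu_{1}$ on
$Q^{\prime}$ and $\nu_{2},\gamma$ on $Q_{5}$ such that $\nu=\nu_{1}+\nu_{2}$ is a
probability measure and
\[
\int\varphi\,d\mu=\int\varphi\,d\nu+\int L\varphi\,d\gamma\quad\text{for all }\varphi\in\mathcal{D}(E).
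\]
Let $\mathcal{G}$ be the measure on $\R^{n}\setminus E$ with density $1/d$ with
respect to $\gamma$. It is nonnegative, finite on compact subsets of
$\R^{n}\setminus E$, and zero outside $Q_{5}$. The last identity becomes
\begin{equation}
\int\Delta\varphi\,d\mathcal{G}=\int\varphi\,d(\nu-\mu).\label{green}
\end{equation}

The function $\Gamma\ast\mu$ is bounded, and $-\Gamma\ast\nu$ is nonnegative and
locally integrable. With $c=1+\sup|\Gamma\ast\mu|$, define a measure on
$\R^{n}\setminus E$ by
\[
\tilde{m}=\mathcal{G}+\big(c+\Gamma\ast(\mu-\nu)\big)\,dx.
\]
Then $\tilde{m}\geq dx$. By \eqref{green}, $\int\Delta\varphi\,d\tilde{m}=0$ for
every compactly supported $\varphi\in\mathcal{D}(E)$. This includes all
$\varphi\in C_{c}^{\infty}(\R^{n}\setminus E)$, so by Weyl's lemma $\tilde{m}$ is
given by a harmonic function on $\R^{n}\setminus E$. That function is at least $1$
and has no flux.

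Since $\mu$ and $\nu$ have the same mass, as $x\to\infty$
\[
\tilde{m}(x)=c+\tilde{p}\cdot K(x)+O(|x|^{-n}),\qquad\tilde{p}=\int y\,d(\nu-\mu)(y).
\]
The measure $\mu$ has mean zero, while $y_{1}\geq1/2$ on $Q^{\prime}$ and
$y_{1}\geq-5$ on $Q_{5}$. As $q\leq1/64$,
\[
\tilde{p}\cdot e_{1}\geq\frac{1-q}{2}-5q>0.
\]
Thus $m=\tilde{m}/c$ satisfies \eqref{dipole}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{var}]
Identify $\R^{n}$ with a hyperplane of $\R^{n+1}$. If $m\geq1$ is harmonic without
flux on $\R^{n}\setminus E$, then \eqref{weak} says that the varifold given by
$\R^{n}\setminus E$ with multiplicity $m$ is gradient stationary in
$\R^{n+1}\setminus E$.

For (ii), take a large multiple of the function in Theorem \ref{slow}. If
\eqref{gs} held for all $\varphi$, this function would extend to a positive entire
harmonic function, and so would be constant.

For (i), let $E_{\ast}$ and $m_{\ast}$ be given by Theorem \ref{main}, dilated so
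that $E_{\ast}\subset B_{1/2}$. By \eqref{dipole}, for small $t\in(0,1)$ the
function $u=t(m_{\ast}-1)$ is admissible for some $e$ and some
$\kappa\in(0,\sigma/4]$. It has no flux, and $1+u>0$.

For $j\geq1$ put $a_{j}=4^{-j}e_{1}$ and $\rho_{j}=4^{-j}/2$, so that the balls
$a_{j}+B_{\rho_{j}}$ are disjoint. Choose a smooth function $M\geq1$ with $M-1$
compactly supported in $B_{1/4}$ and $M=\rho_{j}^{-n}+2$ on $B_{1/8}$. For $F=DM$
we have $K\ast F=\Gamma\ast\Delta M=M-1$. Apply Lemma \ref{disc} with $\eta=1/2$
and with $\delta$ so small that $|R|\leq2^{-j-1}$. The function $w_{j}=Tu$ is
harmonic without flux outside a set $A_{j}\subset B_{1/2}$, which is a finite
disjoint union of similar copies of $E_{\ast}$. By \eqref{local}, for small
$\delta$,
\[
w_{j}>-1\ \text{ off }A_{j},\qquad|w_{j}|\leq2^{-j}\ \text{ off }B_{1},\qquad w_{j}\geq\rho_{j}^{-n}\ \text{ on }B_{1/16}.
\]
Now define
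\[
E=\{0\}\cup\bigcup_{j\geq1}(a_{j}+\rho_{j}A_{j}),\qquad m(x)=3+\sum_{j\geq1}w_{j}\Big(\frac{x-a_{j}}{\rho_{j}}\Big).
\]
Then $E$ is a Cantor set with the same dimension as $E_{\ast}$. The series
converges locally uniformly on $\R^{n}\setminus E$, so $m$ is harmonic and has no
flux. We have $m\geq1$ everywhere and $m\geq\rho_{j}^{-n}$ on
$a_{j}+B_{\rho_{j}/16}$. Hence the integral of $m$ over every neighborhood of the
origin is infinite.
\end{proof}

\end{document}
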